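# Selling Information to Many Interacting Buyers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an information holder (*seller*) who sells information about a state of nature to many budget-constrained decision makers (*buyers*). The buyers have private types and play a game against one another. The seller is an *interested party*, whose utility also depends on their actions. With one buyer, an optimal protocol can be found by solving a small linear program (Castiglioni et al., 2023). With many buyers, a protocol must map exponentially many type profiles to exponentially many action profiles.

We give a fully polynomial randomized approximation scheme (FPRAS) for this problem in a broad class of succinct games. The class includes aggregative games and, for a fixed number of actions, anonymous games and network games of bounded degree and treewidth. With high probability, the algorithm returns a protocol that earns a $1-\epsilon$ fraction of the optimum and is *exactly* incentive compatible. This holds for all budgets, for types that are correlated with the state, and even when no money can change hands. In the last case, we obtain an FPRAS for optimal communication equilibria.

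We also show that computing the optimum exactly is $\#\mathsf P$-hard. Our algorithm rests on a connection with counting the words accepted by an automaton, and on a method that turns approximate counts into a protocol whose interim probabilities are known exactly.

## 1 Introduction

A company that sells data rarely has a single customer. A credit bureau serves lenders that compete for the same borrowers, and a demand forecast is bought by firms that consider entering the same market. The value of such information to one buyer depends on what the others are told, and the seller often has a stake in what they all do.

The algorithmic theory of these markets has mostly been developed for one buyer. Babaioff et al. [3] and Chen et al. [13] compute revenue-optimal mechanisms. Castiglioni et al. [11] let the seller care about the buyer's action, in order to account for externalities in the market. They show that an optimal protocol with menus can be found in polynomial time.

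We model the externalities explicitly, by letting $N$ privately informed buyers play a game. Each buyer picks an option from a menu and pays its price. The seller observes the state and the chosen options, privately recommends an action to each buyer, and may pay back those who comply. A buyer can misreport, disobey, do both, or stay out and play without information.

Since there are exponentially many type profiles, the natural approach is to sample them. Sampling only estimates the incentive constraints, so the resulting protocol is only approximately incentive compatible. This is a serious defect in a game. If one buyer deviates to gain a tiny amount, the others face different actions, and their constraints can fail by a wide margin. Repairing the violation with subsidies may cost more than the optimum, and it is impossible when there is no money. We show that this compromise is unnecessary.

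### 1.1 Original Contributions

Section 2 introduces games with *running summaries*. In these games, the buyers can be ordered so that the actions on each side of a buyer matter only through a summary with polynomially many values. Our main result, Theorem 6, is an FPRAS that returns an exactly incentive-compatible protocol in every such game. To the best of our knowledge, it is the first polynomial-time approximation scheme for selling information to many privately informed buyers in a general class of games. We know of no earlier one even for anonymous games.

In Section 3, we write the seller's problem as a linear program (LP) over *interim forms*, which record what each buyer expects to face. We also compute an exactly incentive-compatible *baseline* protocol.

In Section 4, we connect the problem with counting. We show that it contains the problem of counting the words accepted by a nondeterministic finite automaton (NFA). Conversely, we extend the FPRAS for that problem to automata with weights written in binary. This lets us sample the type profiles that matter, even when they are exponentially rare.

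In Section 5, we turn such samples into a recommendation rule whose interim form is a known rational vector, with no error. In Section 6, we combine these rules into a near-optimal protocol. As a corollary, we obtain an FPRAS for welfare-optimal Bayesian incentive-compatible voting without money.

Table 1 summarizes the results. We have not tried to optimize the polynomials. Proofs are in the Appendix.

| Setting | Exact optimum | Exactly incentive-compatible approximation |
|---|---|---|
| One buyer | $\mathsf P$ [11] | not needed |
| Many buyers, running summaries | $\#\mathsf P$-hard (Theorem 1) | **FPRAS** (Theorem 6) |
| Many buyers, arbitrary network of degree 3 | $\mathsf{NP}$-hard | $\mathsf{APX}$-hard (Section 2.1) |

*Table 1: Complexity of the seller's problem for protocols with menus.*

### 1.2 Related Works

For a single buyer, Bergemann et al. [4] study menus of experiments and Cai and Velegkas [8] compute them. Li et al. [24] obtain exact incentive compatibility and an additive loss from samples of the state. Cai and Velegkas also treat buyers who compete for access to the information, but whose decisions do not affect one another. Bonatti et al. [5] characterize optimal mechanisms for competing buyers in a game with binary states and actions and one-dimensional types.

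Our model is a generalized principal-agent problem in the sense of Myerson [25]. The algorithms of Gan et al. [18] and of Zhang and Sandholm [30] apply to explicitly given problems, whose size here is exponential in $N$. Papadimitriou and Roughgarden [27] compute optimal correlated equilibria in anonymous games and in network games of bounded treewidth, without private information. Results on persuading many receivers [12, 16] assume that there are no externalities among them.

In mechanism design, Cai et al. [6] optimize over interim forms by sampling, with an additive loss and approximate incentive compatibility. Later works restore exact incentives [7, 14]. They rely on monetary transfers, and their agents take no actions. Gopalan et al. [20] show that exact optimization over interim forms is $\#\mathsf P$-hard in many simple settings.

We use several known ideas:

- Hiding the true input among fresh samples comes from Dughmi and Xu [15], and is also used in [24].
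- Our baseline adapts the "ellipsoid against hope" [17, 23, 27], and our use of an approximate oracle follows [10].
- Our rounding of automata is modeled on knapsack counting [19], and our sampler on the reduction from sampling to counting in [22].
- Lemma 5 combines a centerpoint argument with the compression argument of scenario optimization [9].
- We divide by an unknown probability with a Bernoulli factory [21, 26], a tool brought to mechanism design by [14].

## 2 Preliminaries

The seller observes a state $\theta$ in a finite set $\Theta$, drawn from a prior $\mu$. Buyer $i\in[N]$ has a finite action set $\mathcal A_i$ and a private type $k_i$ in a finite set $\mathcal K_i$. Type $k$ has budget $b_{i,k}\ge0$.

Given $\theta$, the types are independent, with $k_i\sim\lambda_i(\cdot\mid\theta)$. Every type has positive prior probability, and $\mu^{i,k}$ denotes the posterior over states held by type $k$ of buyer $i$.

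All numbers are rational and written in binary. *Size* means bit length, and $\mathcal I$ is the size of the instance. Algorithms may flip coins of any rational bias, which can be simulated with fair coins in expected polynomial time. We write $y^+=\max\{y,0\}$.

### 2.1 Games with Running Summaries

**Definition 1 (Running summaries).** The game is specified by finite sets $\mathcal L_0,\dots,\mathcal L_N$ and $\mathcal R_1,\dots,\mathcal R_{N+1}$, where $\mathcal L_0=\{L_0\}$ and $\mathcal R_{N+1}=\{R_{N+1}\}$, and by update maps. An action profile $\mathbf a$ determines the summaries
$$L_i=\mathrm{left}_i(L_{i-1},a_i)\in\mathcal L_i,\qquad R_i=\mathrm{right}_i(R_{i+1},a_i)\in\mathcal R_i .$$
The *context* of buyer $i$ is $c_i=(L_{i-1},R_{i+1})$, which does not depend on $a_i$. Type $k$ of buyer $i$ has utility $u_i^k(\theta,a_i,c_i)\in[0,1]$. The seller has utility $\sum_i v_i^{k_i}(\theta,a_i,c_i)$, with each term in $[0,1]$. All these functions are given as explicit tables.

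The following games have tables of polynomial size.

- *Anonymous games* with a fixed number of actions. The summaries count how many buyers take each action.
- *Aggregative games*, in which the others matter through a fixed number of sums $\sum_{j\ne i}w_j(a_j)$ with polynomially bounded integer weights. Cournot competition is an example. The number of actions is arbitrary.
- *Network games* with fixed degree, treewidth, and number of actions. Splitting recursively along balanced separators gives an order in which $O(\log N)$ edges cross each cut. The summaries record the actions at the endpoints of these edges.

Some restriction on the game is needed. If the buyers are indifferent and have no budget, the seller simply picks a best action profile. On networks of degree 3, this includes Max-Cut, which is $\mathsf{APX}$-hard [1].

### 2.2 Protocols with Menus

Let $\bar{\mathcal K}_i=\mathcal K_i\cup\{\varnothing\}$, where $\varnothing$ means opting out, and set $\lambda_i(\varnothing\mid\theta)=0$. The instance also specifies a cap $M\in\mathbb Q_{\ge0}\cup\{\infty\}$ on the seller's payments.

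**Definition 2 (Protocol).** A protocol consists of:

- a *rule* $\phi$, which maps a state and a report profile $\mathbf k\in\prod_i\bar{\mathcal K}_i$ to a distribution over action profiles;
- *prices* $p_{i,k}\in[0,b_{i,k}]$ for $k\in\mathcal K_i$;
- finite *paybacks* $\pi_i(\theta,k,a)\in[0,M]$ for $k\in\mathcal K_i$.

The interaction has five steps:

1. The seller commits to a protocol.
2. Each buyer privately reports some $k\in\mathcal K_i$ and pays $p_{i,k}$, or opts out.
3. The seller draws $\mathbf a\sim\phi(\theta,\mathbf k)$ and privately recommends $a_i$ to each participating buyer $i$.
4. The buyers act.
5. Each participant who followed the recommendation receives $\pi_i(\theta,k_i,a_i)$.

A buyer who opts out pays nothing and learns nothing, but still plays the game. The others do not observe this choice.

A protocol is *incentive compatible* (IC) if participating, reporting truthfully, and obeying is a Bayes–Nash equilibrium. This includes individual rationality. As in [11], we impose it against every option of the menu, affordable or not. We let $\mathrm{OPT}$ be the supremum of the seller's expected utility, including transfers, over IC protocols. Sending recommendations is without loss by the revelation principle [25].

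With $N=1$, $M=\infty$, and types independent of the state, this is the model of [11]. Setting $M=0$ forbids paybacks, and setting all budgets to zero forbids prices. We only consider protocols with menus, since without them the problem is $\mathsf{APX}$-hard already for one buyer [11].

## 3 Computing a Baseline Protocol

The *interim form* of a rule is the vector $x$ whose entry $x_i(a,c\mid\theta,k)$ is the probability that the rule draws a profile with $a_i=a$ and $c_i=c$. Here the state is $\theta$, buyer $i$ reports $k\in\bar{\mathcal K}_i$, and the other reports are drawn from the distributions $\lambda_j(\cdot\mid\theta)$. We write $x_i(a\mid\theta,k)=\sum_c x_i(a,c\mid\theta,k)$. The interim forms of all rules form a polytope $\mathcal X\subseteq\mathbb R^r$, with $r$ polynomial in $\mathcal I$.

As in [11], we use variables $l_i(a\mid\theta,k)$ to represent the products $\pi_i(\theta,k,a)\,x_i(a\mid\theta,k)$. For $k,k'\in\mathcal K_i$, define
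$$D_i(k,k',a,a')=\sum_\theta\mu^{i,k}_\theta\Big[\sum_c x_i(a,c\mid\theta,k')\,u_i^k(\theta,a',c)+\mathbf 1\{a'=a\}\,l_i(a\mid\theta,k')\Big],$$
$$O_i(k,a')=\sum_\theta\mu^{i,k}_\theta\sum_{a,c}x_i(a,c\mid\theta,\varnothing)\,u_i^k(\theta,a',c),\qquad U_i(k)=\sum_a D_i(k,k,a,a)-p_{i,k}.$$
Let $\mathcal P$ be the polyhedron of points $(x,l,p,y)$ that satisfy, for all indices,
$$U_i(k)\ge\sum_a y_i(k,k',a)-p_{i,k'},\tag{1a}$$
$$y_i(k,k',a)\ge D_i(k,k',a,a'),\tag{1b}$$
$$U_i(k)\ge O_i(k,a'),\tag{1c}$$
$$0\le p_{i,k}\le b_{i,k},\qquad 0\le l_i(a\mid\theta,k)\le M\,x_i(a\mid\theta,k).\tag{1d}$$
The last upper bound is omitted when $M=\infty$. The objective is
$$\mathrm{val}=\sum_{i,\theta}\sum_{k\in\mathcal K_i}\mu_\theta\lambda_i(k\mid\theta)\Big[p_{i,k}-\sum_a l_i(a\mid\theta,k)+\sum_{a,c}x_i(a,c\mid\theta,k)\,v_i^k(\theta,a,c)\Big].$$
Let $V^*$ be its maximum over the points of $\mathcal P$ with $x\in\mathcal X$.

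**Lemma 1.** *It holds that $V^*\ge\mathrm{OPT}$, and $V^*$ has polynomial size. Conversely, take a point of $\mathcal P$ and a rule with interim form $x$. Suppose that $l_i(a\mid\theta,k)=0$ whenever $x_i(a\mid\theta,k)=0$. Then the prices $p$ and the paybacks $l_i(a\mid\theta,k)/x_i(a\mid\theta,k)$, with $0/0=0$, give an IC protocol whose utility for the seller is $\mathrm{val}$.*

The difficulty lies in the constraint $x\in\mathcal X$. We handle it by generating interim forms one at a time, using the following consequence of the ellipsoid method.

**Lemma 2.** *Let $\mathcal Q=\{x:\ Ax+By\ge e\text{ for some }y\}$. A query is a vector $\alpha\ge0$ with $B^\top\alpha=0$, and an answer to it is a point $x$ with $\alpha^\top Ax\ge\alpha^\top e$. Suppose that an oracle, on each query, either gives up or returns an answer of size at most $\ell$. There is an algorithm, polynomial in $\ell$ and in the size of $(A,B,e)$, that either makes the oracle give up or finds a convex combination of answers lying in $\mathcal Q$, together with a suitable $y$.*

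As a first application, we compute a protocol that ignores the state and uses no money.

**Lemma 3.** *One can compute in polynomial time a distribution over polynomially many profiles $\sigma^t$ of maps $\sigma_i^t:\bar{\mathcal K}_i\to\mathcal A_i$ with the following property. Drawing $t$ and recommending $\sigma_i^t(k_i)$, with no prices or paybacks, is IC. The interim form $x^0$ of this rule can be computed exactly.*

We call this protocol the *baseline*, and we let $V_0\in[0,N]$ be its utility for the seller.

## 4 Drawing a Connection with Counting Problems

### 4.1 From Counting Words to Selling Information

**Theorem 1.** *Given an NFA over $\{0,1\}$ and an integer $N$ in unary, one can build in polynomial time an instance with a single state of nature in which $\mathrm{OPT}$ equals the fraction of accepted words of length $N$. This holds for all budgets and every $M$. In particular, computing $\mathrm{OPT}$ is $\#\mathsf P$-hard.*

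Thus, a running time polynomial in $\log(1/\epsilon)$ would let us solve $\#\mathsf P$ problems in randomized polynomial time. Moreover, any FPRAS for the seller must imply the following result, which we use as a subroutine.

**Theorem 2 (Arenas et al. [2]).** *Given an NFA over $\{0,1\}$, an integer $n$ in unary, and $\epsilon,\delta\in(0,1)$, one can estimate the number of accepted words of length $n$ within a factor $1\pm\epsilon$, with probability at least $1-\delta$. The running time is polynomial in the input size, $1/\epsilon$, and $\log(1/\delta)$.*

### 4.2 Counting with Weights

A *weighted automaton* is a directed multigraph with layers $V_0,\dots,V_n$. Each edge goes from some $V_{j-1}$ to $V_j$ and carries a letter and a rational weight of any sign. For a word $\mathbf k=(k_1,\dots,k_n)$, let $W(\mathbf k)$ be the largest weight of a path from $V_0$ to $V_n$ that spells $\mathbf k$, or $-\infty$ if there is none.

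**Theorem 3.** *Suppose that the letters are independent, with explicitly given distributions. One can estimate $\mathbb E[W(\mathbf k)^+]$ within a factor $1\pm\epsilon$, with probability at least $1-\delta$, in time polynomial in the input size, $1/\epsilon$, and $\log(1/\delta)$.*

Since the weights are in binary, an NFA cannot track the accumulated weight. We round it, at each node, to a grid of approximate quantiles. The key point is that the resulting relative errors add up over the nodes, even though many paths can spell the same word.

### 4.3 Sampling the Profiles that Matter

Call a report $k\in\bar{\mathcal K}_i$ *off path* in $\theta$ if $\lambda_i(k\mid\theta)=0$. The interim form depends only on profiles with at most one off-path report. We collect these in a single distribution $\nu$.

Let $J$ be the set of pairs $(\theta,j)$ in which either $j=0$, or $j=(i,k)$ with $k$ off path for buyer $i$ in $\theta$. A sample $\omega=(s,\mathbf k)$ from $\nu$ is drawn as follows.

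- The *scenario* is $s=(\theta,j,t)$, where $(\theta,j)$ is uniform in $J$ and $t$ is drawn independently as in Lemma 3.
- Given $s$, the reports are independent, with $k_i\sim\lambda_i(\cdot\mid\theta)$, except that $k_i=k$ when $j=(i,k)$.

All buyers are *relevant* when $j=0$, while only buyer $i$ is relevant when $j=(i,k)$. Define $\Phi(\omega,\mathbf a)\in\mathbb Q^r$ to have value $|J|/\nu(k_i\mid s)$ in coordinate $(i,\theta,k_i,a_i,c_i)$ for each relevant $i$, and zero elsewhere. Each coordinate is fed by exactly one pair $(\theta,j)$. Hence the interim form of any rule is
$$x=\mathbb E_{\omega\sim\nu}\big[\Phi(\omega,\mathbf a)\big],\tag{2}$$
where $\mathbf a$ is the output of the rule, which may use $t$ as part of its internal randomness.

Given $f\in\mathbb Q^r$, let $\mathbf a^f(\omega)$ maximize $\langle f,\Phi(\omega,\cdot)\rangle$, with a fixed tie-breaking rule. Set
$$\Delta(\omega)=\Phi(\omega,\mathbf a^f(\omega))-\Phi(\omega,\sigma^t(\mathbf k)),\qquad F(\omega)=\langle f,\Delta(\omega)\rangle\ge0 .$$
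The pair $(\theta,\mathbf k)$ determines $j$, so a rule can output a maximizer at every $\omega$. By (2),
$$h(f):=\max_{x\in\mathcal X}\langle f,x-x^0\rangle=\mathbb E_\nu[F].$$

The gain $F$ over the baseline is the value of a weighted automaton. Theorem 3 therefore lets us sample roughly in proportion to it.

**Lemma 4.** *The profile $\mathbf a^f(\omega)$ can be computed in polynomial time. Given $f$ and $\delta$, one can also construct a distribution $\rho$ on the support of $\nu$, with density $\tau=\rho/\nu\ge1/2$, such that with probability at least $1-\delta$,*
$$F(\omega)\le4\,h(f)\,\tau(\omega)\qquad\text{for all }\omega.$$
*Constructing $\rho$, sampling from it, and evaluating $\tau$ exactly all take time polynomial in $\mathcal I$, the size of $f$, and $\log(1/\delta)$.*

## 5 Computing a Rule with a Known Interim Form

By Theorem 1, we cannot expect to compute the interim form of the greedy rule $\mathbf a^f$. We instead choose a vector first, and then build a rule that has exactly that interim form. The rule occasionally replaces the greedy profile with the baseline one, and it does so in a way that cancels the sampling error.

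Given a *batch* of vectors $Y_1,\dots,Y_S$, define the set
$$K=\Big\{\frac1S\sum_{j=1}^S\psi_jY_j:\ \psi\in[0,1]^S\Big\}.$$
The next lemma finds a valuable point that belongs to $K$ for most batches. It assumes nothing about how the distribution behaves in directions other than $f$.

**Lemma 5.** *Let $Y\in\mathbb R^r$ be a finitely supported random vector with $0\le\langle f,Y\rangle\le H$. For $\epsilon,\delta\in(0,1)$, there are integers $S$ and $T$, polynomial in $r$, $1/\epsilon$, and $\log(1/\delta)$, for which the following holds. Draw $T$ independent batches of $S$ independent copies of $Y$. Let $z$ be the point of $K_1\cap\dots\cap K_T$ that lexicographically maximizes $(\langle f,z\rangle,z_1,\dots,z_r)$. With probability at least $1-\delta$:*

1. *$\langle f,z\rangle\ge\mathbb E\langle f,Y\rangle-\epsilon H$;*
2. *a fresh batch satisfies $z\in K$ with probability $\chi\ge1-\epsilon$.*

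We apply the lemma to $Y(\omega)=\kappa(\omega)\Delta(\omega)$ with $\omega\sim\rho$. Here $\kappa(\omega)$ is $1/\tau(\omega)$ rounded down to a multiple of $\epsilon\nu_{\min}$, where $\nu_{\min}>0$ is a lower bound of polynomial size on the positive probabilities of $\nu$. Once $z$ is computed, we use the following rule.

**Algorithm 1.** On input $(\theta,\mathbf k)$:

1. Draw $t$. If two or more reports are off path, return $\sigma^t(\mathbf k)$. Otherwise, form the corresponding $\omega$.
2. Draw $I$ uniformly from $[S]$ and set $\omega_I=\omega$. Draw the other $\omega_j$ independently from $\rho$.
3. With a fixed deterministic LP solver, find $\psi\in[0,1]^S$ such that $\frac1S\sum_j\psi_jY(\omega_j)=z$. If there is none, set $\psi=0$.
4. Flip two independent coins, with biases $\psi_I\,\kappa(\omega)\tau(\omega)$ and $(1-2\epsilon)/\chi$.
5. If both land heads, return $\mathbf a^f(\omega)$. Otherwise, return $\sigma^t(\mathbf k)$.

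The number $\chi$ is unknown, but we can flip a coin of bias $\chi$ by testing a fresh batch. Together with the following result, this is enough to carry out Step 4 exactly.

**Theorem 4 (Huber [21]).** *For every $C>1$, there is an algorithm that, given a coin of unknown bias $q\le1/(2C)$, simulates a coin of bias exactly $Cq$ with $O(C)$ flips in expectation.*

**Theorem 5.** *Given $f\in\mathbb Q^r$ and $\epsilon,\delta\in(0,1)$, one can compute a rule and a vector $x$ in time polynomial in $\mathcal I$, the size of $f$, $1/\epsilon$, and $\log(1/\delta)$. With probability at least $1-\delta$, the rule runs in expected polynomial time, its interim form is exactly $x$, and*
$$\langle f,x-x^0\rangle\ge(1-\epsilon)\,h(f).$$
*The size of $x$ is always bounded by a polynomial in $\mathcal I$, $1/\epsilon$, and $\log(1/\delta)$ that does not depend on $f$.*

## 6 Computing a Near-optimal Protocol with Menus

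The baseline is IC and $\mathcal P$ is convex. Hence, moving an optimal solution slightly toward the baseline preserves every constraint. Theorem 5 matches this shifted solution in every direction $f$, so it provides the oracle required by Lemma 2. This gives our main result.

**Theorem 6.** *There is an algorithm that, given an instance with running summaries and $\epsilon,\delta\in(0,1)$, runs in time polynomial in $\mathcal I$, $1/\epsilon$, and $\log(1/\delta)$. With probability at least $1-\delta$, it returns an exactly IC protocol whose expected utility for the seller is at least*
$$V_0+(1-\epsilon)(\mathrm{OPT}-V_0)\ \ge\ (1-\epsilon)\,\mathrm{OPT}.$$
*The prices, the paybacks, and the seller's utility are returned explicitly. The rule is returned as a randomized algorithm that runs in expected polynomial time on every input.*

The theorem does not need money. Recall that a *communication equilibrium* is a rule, used by a mediator who knows the state, under which truthful reporting and obedience form a Bayes–Nash equilibrium without transfers.

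**Corollary 1.** *The following problems admit an FPRAS whose output satisfies the incentive constraints exactly:*

1. *finding a welfare-maximizing communication equilibrium in a game with running summaries;*
2. *finding a welfare-maximizing Bayesian incentive-compatible rule, without money, for choosing one of a list of alternatives on behalf of agents with independent private types and nonnegative utilities.*

## A Proofs Omitted from Section 3

**Proof of Lemma 1.** Given a protocol, set $l_i(a\mid\theta,k)=\pi_i(\theta,k,a)\,x_i(a\mid\theta,k)$. Suppose that all buyers other than $i$ are truthful and obedient. Given $\theta$, their types are independent of $k_i$. Moreover, $c_i$ does not depend on the action of $i$.

Hence, if type $k$ reports $k'$ and plays $d(a)$ when recommended $a$, its utility is $\sum_aD_i(k,k',a,d(a))-p_{i,k'}$. If it opts out and plays $a'$, its utility is $O_i(k,a')$. So the protocol is IC if and only if (1a)–(1c) hold for some $y$, and in that case the seller earns $\mathrm{val}$. This proves that $V^*\ge\mathrm{OPT}$. It also proves the converse statement, because the stated paybacks reproduce $l$ and are at most $M$.

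The LP is feasible by Lemma 3, and it is bounded because $l\ge0$ and $p\le b$. The vertices of $\mathcal X$ are interim forms of deterministic rules. Their entries lie in $[0,1]$ and share a common denominator, the product of the denominators of all the $\lambda_i(k\mid\theta)$. Thus $\mathcal X$ is described by inequalities of polynomial size each, and $V^*$ has polynomial size [28, Theorem 10.2 and its corollaries]. ∎

**Proof of Lemma 2.** Consider the following system in $\alpha$:
$$\alpha\ge0,\qquad B^\top\alpha=0,\qquad\alpha^\top e-\alpha^\top Ax\ge1\ \text{ for every answer }x\text{ received}.\tag{3}$$
We run the algorithm of [31, Theorem 6.4.1]. Given a separation oracle for a polyhedron, it finds a point of the polyhedron or declares it empty. Its running time is polynomial in the dimension and in a bound on the size of each defining inequality.

Whenever this algorithm queries or outputs a point $\alpha$, we reply with a violated constraint from the first two groups of (3), if there is one. Otherwise, we pass $\alpha$ to our oracle. Any answer gives an inequality of the third group that $\alpha$ violates.

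Suppose that the oracle never gives up. Every reply is valid for the polyhedron defined by the inequalities collected during the run. The run is therefore a legitimate execution on that polyhedron, and it stops in polynomial time. Since every proposed point is cut off, it ends by declaring (3) infeasible. By Farkas' lemma, the convex hull of the answers then meets $\mathcal Q$. An LP finds the convex combination and $y$. ∎

**Proof of Lemma 3.** Let $\sigma$ assign a distribution $\sigma_i(\cdot\mid k)$ over $\mathcal A_i$ to each $i$ and $k\in\bar{\mathcal K}_i$. Recommending independently according to $\sigma$ gives the interim form
$$x_i^\sigma(a,c\mid\theta,k)=\sigma_i(a\mid k)\Pr\nolimits_\sigma[c_i=c\mid\theta].$$
It can be computed exactly, by a forward pass for the law of $L_{i-1}$ and a backward pass for that of $R_{i+1}$.

We apply Lemma 2 to (1a)–(1c) with $l=0$ and $p=0$, so that $e=0$. Fix a query and a buyer $i$. Write $\beta_{k,k'}$, $\gamma_{k,k',a,a'}$, and $\zeta_{k,a'}$ for the multipliers of that buyer's constraints (1a), (1b), and (1c). The condition $B^\top\alpha=0$ says that $\sum_{a'}\gamma_{k,k',a,a'}=\beta_{k,k'}$. Put $m_k=\sum_{k'}\beta_{k,k'}+\sum_{a'}\zeta_{k,a'}$, and consider the equations
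$$m_k\,\sigma_i(a'\mid k)=\sum_{k',a}\gamma_{k,k',a,a'}\,\sigma_i(a\mid k')+\zeta_{k,a'}\qquad\text{for all }k\in\mathcal K_i,\ a'\in\mathcal A_i.\tag{4}$$
If $m_k=0$, the equations for $k$ are trivial. Otherwise, dividing their right-hand side by $m_k$ gives a distribution over $a'$. So (4) is the fixed-point condition of an affine self-map of a product of simplices. A solution exists and can be found by an LP. We solve (4) for every buyer, and choose $\sigma_i(\cdot\mid\varnothing)$ arbitrarily.

Let $\bar u_{i,k}(a')$ be the expected utility of type $k$ for action $a'$ when the others follow $\sigma$. At $x^\sigma$, we have
$$D_i(k,k',a,a')=\sigma_i(a\mid k')\,\bar u_{i,k}(a'),\qquad O_i(k,a')=\bar u_{i,k}(a').$$
In $\alpha^\top Ax^\sigma$, the coefficient of $\bar u_{i,k}(a')$ is the difference between the two sides of (4). Hence $\alpha^\top Ax^\sigma=0$.

Now draw an action from every $\sigma_i(\cdot\mid k)$ independently, obtaining a pure profile $\sigma'$. Then $x^\sigma=\mathbb E[x^{\sigma'}]$. The method of conditional expectations finds a pure $\sigma'$ with $\alpha^\top Ax^{\sigma'}\ge0$. The size of $x^{\sigma'}$ is polynomial in $\mathcal I$, regardless of $\alpha$. This oracle never gives up, so Lemma 2 returns the required distribution. ∎

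## B Proofs Omitted from Section 4

**Proof of Theorem 1.** Let $Q$ be the set of states of the NFA. Each buyer has a uniform type in $\{0,1\}$ and chooses a pair in $\{0,1\}\times Q$, made of a letter and a state. The buyer's utility is 1 if the letter equals its type, and 0 otherwise.

The summary $L_0$ is the initial state. The summary $L_i$ is the state chosen by buyer $i$ if the NFA can reach it from $L_{i-1}$ on the chosen letter, and it is an absorbing dead symbol otherwise. The right summaries are trivial. The seller's utility is 1 if $L_N$ is accepting, and 0 otherwise.

Let $P$ be the fraction of accepted words. The seller can recommend to each buyer its own letter, together with the states of an accepting run whenever one exists. Without transfers, this gives every buyer utility 1. It is therefore IC, and it earns $P$.

Conversely, fix an IC protocol, and let $\eta_i$ be the probability that the letter of buyer $i$ differs from its type. Opting out yields utility 1, so the expected net transfer to buyer $i$ is at least $\eta_i$. The seller's utility before transfers is at most $P+\sum_i\eta_i$. Hence $\mathrm{OPT}=P$. Counting accepted words is $\#\mathsf P$-hard, since it includes counting the solutions of a DNF formula. ∎

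**Proof of Theorem 3.** Scale the weights to integers. By adding a layer with a dummy letter, assume that $V_n=\{v^*\}$. Let $|V|$ be the number of nodes and $\eta=\epsilon/(4|V|)$. Let $\Lambda$ be of polynomial magnitude and such that every possible word has probability at least $2^{-\Lambda}$.

Theorem 2 also estimates the probability that a layered NFA accepts a word with independent, non-uniform letters. Indeed, write the distribution of the $j$-th letter with a common denominator $d_j$. Encode the letter by an integer in $[0,d_j)$, assigning an interval to each letter. A deterministic automaton of polynomial size decodes the letter from the bits of this integer and rejects values out of range. We compose it with the NFA and divide the count by $\prod_jd_j$.

*Rounding.* For each node $v\in V_j$, we build a finite grid $G_v\subset\mathbb Z$ and a function $\tilde W_v$ of $(k_1,\dots,k_j)$ with values in $G_v\cup\{-\infty\}$. For $v\in V_0$, set $G_v=\{0\}$ and $\tilde W_v=0$. For $j\ge1$, let
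$$\hat W_v=\max\{\tilde W_u+w:\ u\to v\text{ is an edge with letter }k_j\text{ and weight }w\}.$$
Let $\tilde W_v$ be the largest element of $G_v$ that is at most $\hat W_v$, or $-\infty$ if there is none. It remains to choose $G_v$.

Consider the NFA whose states are the pairs $(u,g)$ with $g\in G_u$, and whose initial states are those in layer 0. For every edge $u\to u'$ of weight $w$, it moves on that edge's letter from $(u,g)$ to $(u',g')$ whenever $g+w\ge g'$. By induction, a prefix reaches $(u,g)$ if and only if $\tilde W_u\ge g$. Adding a state $(v,q)$ in the same way gives an NFA for the event $\hat W_v\ge q$, and this NFA uses only the grids of earlier layers.

The finite values of $\hat W_v$ lie among the *candidates* $g+w$, where $u\to v$ is an edge of weight $w$ and $g\in G_u$. For each candidate $q$, we estimate $P_v(q)=\Pr[\hat W_v\ge q]$ within a factor $1\pm\eta$. We discard the candidates with estimate zero, and group the others by the integer part of the logarithm of their estimate in base $1+\eta$. The grid $G_v$ consists of the largest candidate in each group.

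A positive estimate outside $[2^{-\Lambda-1},2]$ is certainly wrong, and in that case we stop and return zero. Thus $|G_v|=O(\Lambda/\eta)$, and the construction takes polynomial time. By a union bound, we may assume that all estimates are correct.

Fix an integer $q$ with $P_v(q)>0$. Let $q'$ be the least candidate with $q'\ge q$, so that $P_v(q')=P_v(q)$. Let $q''\ge q'$ be the grid point in the group of $q'$. Then
$$\Pr[\tilde W_v\ge q]\ \ge\ P_v(q'')\ \ge\ \frac{1-\eta}{(1+\eta)^2}\,P_v(q)\ \ge\ (1-3\eta)\,P_v(q).$$
Since $\tilde W_v\le\hat W_v$, it follows that for every integer $q$,
$$\Pr[\hat W_v\ge q>\tilde W_v]\le3\eta\,\Pr[\hat W_v\ge q].\tag{5}$$

*Total error.* For $v\in V_j$, let $Z_v$ be the largest weight of a path from $v$ to $v^*$ that spells $(k_{j+1},\dots,k_n)$. Put $W^j=\max_{v\in V_j}(\tilde W_v+Z_v)$. Then $W^0=W$, $W^n=\tilde W_{v^*}$, and
$$W\ \ge\ W^{j-1}=\max_{v\in V_j}(\hat W_v+Z_v)\ \ge\ W^j .$$
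If $W^{j-1}\ge q>W^j$, then some $v\in V_j$ has $\hat W_v\ge q-Z_v>\tilde W_v$. The variable $Z_v$ is independent of $(\hat W_v,\tilde W_v)$. Conditioning on it and applying (5), this event has probability at most
$$3\eta\,\Pr[\hat W_v+Z_v\ge q]\le3\eta\,\Pr[W\ge q].$$
Summing over all nodes gives
$$(1-3\eta|V|)\Pr[W\ge q]\le\Pr[\tilde W_{v^*}\ge q]\le\Pr[W\ge q].$$
Summing over $q\ge1$ gives the same bounds for $\mathbb E[\tilde W_{v^*}^+]$ in terms of $\mathbb E[W^+]$.

Finally, let $q_1<q_2<\cdots$ be the positive elements of $G_{v^*}$, and let $q_0=0$. Then $\mathbb E[\tilde W_{v^*}^+]=\sum_j(q_j-q_{j-1})P_{v^*}(q_j)$. Substituting our estimates gives a $1\pm\epsilon$ approximation of $\mathbb E[W^+]$. ∎

**Proof of Lemma 4.** Fix a scenario $s=(\theta,j,t)$. By the definition of $\Phi$, we can write $\langle f,\Phi(\omega,\mathbf a)\rangle=\sum_ig_i(k_i,a_i,c_i)$ for explicit tables $g_i$.

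*The automaton.* The nodes in layer $i$ are the tuples in $(\mathcal L_i\times\mathcal R_{i+1})^2$. For a report $k$ and an action $a$, let $a^0=\sigma_i^t(k)$. We add an edge with letter $k$ from $(L,R,L^0,R^0)$ in layer $i-1$ to $(\bar L,\bar R,\bar L^0,\bar R^0)$ in layer $i$ whenever
$$\bar L=\mathrm{left}_i(L,a),\quad R=\mathrm{right}_i(\bar R,a),\quad\bar L^0=\mathrm{left}_i(L^0,a^0),\quad R^0=\mathrm{right}_i(\bar R^0,a^0).$$
Its weight is $g_i(k,a,(L,\bar R))-g_i(k,a^0,(L^0,\bar R^0))$.

Since $\mathcal L_0$ and $\mathcal R_{N+1}$ are singletons, the paths that spell $\math{\bf k}$ correspond one-to-one to the action profiles $\mathbf a$. The first two coordinates track the summaries of $\mathbf a$, and the last two track those of $\sigma^t(\mathbf k)$. Hence $W(\mathbf k)=F(s,\mathbf k)$, and a longest path gives $\mathbf a^f(\omega)$.

*The sampler.* For a prefix $\xi=(s,k_1,\dots,k_i)$ of positive probability, let $E(\xi)=\mathbb E_\nu[F\mid\xi]$. Theorem 3, applied with the first $i$ letters fixed, estimates $E(\xi)$ within a factor $1\pm\eta$, where $\eta=1/(4(N+1))$. We set its failure probability to $\delta$ divided by the number of prefixes, whose logarithm is polynomial.

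We draw the random bits of this estimator once and use them for every prefix. This defines a deterministic polynomial-time function $\tilde E\ge0$. With probability at least $1-\delta$, it is accurate on all prefixes.

Let $\rho'$ draw the $N+1$ coordinates of $\omega$ in order. It extends a prefix $\xi$ by a value $o$ with probability proportional to $\nu(o\mid\xi)\tilde E(\xi,o)$. If all these numbers are zero, it uses $\nu(o\mid\xi)$. The probabilities under $\rho'$ can be computed exactly.

Suppose that $\tilde E$ is accurate and $F(\omega)>0$. Each step toward $\omega$ multiplies $\rho'/\nu$ by at least $\frac{(1-\eta)E(\xi,o)}{(1+\eta)E(\xi)}$. The product telescopes to
$$\frac{\rho'(\omega)}{\nu(\omega)}\ \ge\ (1-2\eta)^{N+1}\frac{F(\omega)}{h(f)}\ \ge\ \frac{F(\omega)}{2h(f)} .$$
The distribution $\rho=(\rho'+\nu)/2$ has all the required properties. ∎

## C Proofs Omitted from Section 5

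**Proof of Lemma 5.** Let $\eta=\epsilon/(r+1)$, and choose $T$ so that $T^r(1-\epsilon)^{T-r}\le\delta/2$. Call a batch *good* if the empirical frequency of every open halfspace is within $\eta$ of its probability. Halfspaces have VC dimension $r+1$. By [29], some $S=\mathrm{poly}(r,1/\eta,\log(T/\delta))$ makes all $T$ batches good with probability at least $1-\delta/2$. The point $z$ is well defined, since every $K_b$ is a polytope containing $0$.

*Part 1.* For $g\in\mathbb R^r$, let $e_g(Y)\in[0,1]$ mark the top $\eta$ probability mass of $\langle g,Y\rangle$. That is, $e_g$ is 1 above a threshold, fractional at the threshold, and 0 below it, with $\mathbb E[e_g]=\eta$. Define
$$m_g=\mathbb E\big[(1-e_g)\langle g,Y\rangle^+\big]=\int_0^\infty\big(\Pr[\langle g,Y\rangle>q]-\eta\big)^+\,dq .$$
For a good batch, integrating the empirical tail gives
$$\max_{z'\in K}\langle g,z'\rangle=\frac1S\sum_j\langle g,Y_j\rangle^+\ge m_g.\tag{6}$$

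Let $C_g$ be the set of points $z'=\mathbb E[\psi(Y)Y]$, with $\psi$ taking values in $[0,1]$, that satisfy
$$\langle g,z'\rangle\le m_g\qquad\text{and}\qquad\langle f,z'\rangle\ge\mathbb E\langle f,Y\rangle-\epsilon H .$$
Each $C_g$ is compact and convex. Given $g_0,\dots,g_r$, take $\psi=\min_j(1-e_{g_j})$ and $z'=\mathbb E[\psi Y]$. Then $\langle g_j,z'\rangle\le\mathbb E[\psi\langle g_j,Y\rangle^+]\le m_{g_j}$ for every $j$. Moreover, $\mathbb E[1-\psi]\le(r+1)\eta=\epsilon$, which gives the second inequality.

So any $r+1$ of the sets $C_g$ intersect. By Helly's theorem, all of them have a common point $z^*$. By (6), no hyperplane separates $z^*$ from the set $K$ of a good batch. If all batches are good, then $z^*\in\bigcap_bK_b$, and $\langle f,z\rangle\ge\langle f,z^*\rangle$ proves Part 1.

*Part 2.* For a nonempty $D\subseteq[T]$, let $z_D$ be the lexicographic maximizer over $\bigcap_{b\in D}K_b$. The set of points lexicographically larger than $z$ is convex and nonempty, and it is disjoint from $\bigcap_bK_b$. By Helly's theorem, it is already disjoint from the intersection of at most $r$ of the sets $K_b$. Hence $z=z_D$ for some $D$ with $1\le|D|\le r$.

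Fix such a set $D$ and condition on its batches. If a fresh batch contains $z_D$ with probability less than $1-\epsilon$, then all the remaining batches contain it with probability at most $(1-\epsilon)^{T-r}$. There are at most $T^r$ choices of $D$. Thus Part 2 fails with probability at most $\delta/2$. ∎

**Proof of Theorem 5.** Assume that $1/\epsilon$ is an integer larger than 7. We prove the bound with $1-7\epsilon$ and failure probability $2\delta$, and the statement follows by rescaling.

Construct $\rho$ by Lemma 4. Since $\nu_{\min}\le1/\tau\le2$, we have $\kappa\le2$ and $1-\epsilon\le\kappa\tau\le1$. If the construction succeeds, then
$$0\le\langle f,Y\rangle=\kappa F\le4h(f),\qquad\mathbb E_\rho\langle f,Y\rangle=\mathbb E_\nu[\kappa\tau F]\ge(1-\epsilon)\,h(f).$$
Compute the point $z$ of Lemma 5 by solving $r+1$ LPs. If this also succeeds, then $\langle f,z\rangle\ge(1-5\epsilon)h(f)$ and $\chi\ge1-\epsilon$. We output Algorithm 1 together with
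$$x=x^0+(1-2\epsilon)\,z .$$
This vector satisfies $\langle f,x-x^0\rangle\ge(1-7\epsilon)h(f)$.

*The second coin.* Testing whether a fresh batch fails to contain $z$ gives a coin of bias $1-\chi\le\epsilon$. Theorem 4, with $C=1/(2\epsilon)$, turns it into a coin of bias $(1-\chi)/(2\epsilon)$. Draw $n\ge0$ with probability $(1-2\epsilon)(2\epsilon)^n$, and flip the latter coin $n$ times. All the flips land heads with probability
$$\sum_{n\ge0}(1-2\epsilon)(1-\chi)^n=\frac{1-2\epsilon}{\chi}.$$
So Algorithm 1 can be run exactly, in expected polynomial time.

*The interim form.* By (2), the interim form of Algorithm 1 differs from $x^0$ by
$$\frac{1-2\epsilon}{\chi}\;\mathbb E_{\omega\sim\nu}\big[\psi_I\,\kappa(\omega)\tau(\omega)\Delta(\omega)\big]=\frac{1-2\epsilon}{\chi}\;\mathbb E_{\omega\sim\rho}\big[\psi_I\,Y(\omega)\big].$$
When $\omega\sim\rho$, the tuple $(\omega_1,\dots,\omega_S)$ is an independent sample from $\rho$, and it is independent of $I$. The vector $\psi$ depends only on this tuple. Therefore
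$$\mathbb E\big[\psi_IY(\omega_I)\big]=\mathbb E\Big[\frac1S\sum_j\psi_jY(\omega_j)\Big]=\chi z .$$
The interim form is thus exactly $x$.

*The size of $x$.* Each $Y(\omega)$ has size polynomial in $\mathcal I$ and $\log(1/\epsilon)$, regardless of $f$, because $\kappa$ is a multiple of $\epsilon\nu_{\min}$ that is at most 2. The point $z$ is a vertex of $\bigcap_bK_b$. It is therefore the image of a vertex of the polytope of weights $\psi\in[0,1]^{T\times S}$ for which all the batches give the same sum. That polytope has a description of polynomial size in which $f$ does not appear. This bounds the size of $z$, and hence that of $x$. ∎

## D Proofs Omitted from Section 6

**Proof of Theorem 6.** Assume that $1/\epsilon$ is an integer and that $\epsilon\le1/2$. Let $G=V^*-V_0\ge0$. By Lemma 1, either $G=0$ or $2^{-\Lambda}\le G\le2^\Lambda$, where $\Lambda$ is a known polynomial in $\mathcal I$.

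For every number $g=2^\Lambda(1-\epsilon)^j$ with $j\ge0$ and $g\ge2^{-\Lambda-2}$, we apply Lemma 2 to
$$\mathcal Q_g=\{x:\ (x,l,p,y)\in\mathcal P\text{ and }\mathrm{val}\ge V_0+g\text{ for some }l,p,y\}.$$
On a query $\alpha$, the oracle calls Theorem 5 with $f=A^\top\alpha$ and failure probability $\delta'$. It returns the resulting $x$ if $\langle f,x\rangle\ge\alpha^\top e$, and it gives up otherwise.

The size of $x$ does not depend on $f$, so the total number of calls is polynomial in $\mathcal I$, $1/\epsilon$, and $\log(1/\delta')$. We can therefore choose $\log(1/\delta')=O(\log(\mathcal I/(\epsilon\delta)))$ so that all the calls succeed with probability at least $1-\delta$. Assume that they do.

We claim that the oracle never gives up when $g\le(1-\epsilon)G$. Let $x^*\in\mathcal X$ be part of an optimal solution of the LP. Mixing this solution with the baseline shows that
$$x'=x^0+(1-\epsilon)(x^*-x^0)\in\mathcal Q_g .$$
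Since $\alpha\ge0$ and $B^\top\alpha=0$, this implies $\langle f,x'\rangle\ge\alpha^\top e$. By Theorem 5,
$$\langle f,x-x^0\rangle\ge(1-\epsilon)\,h(f)\ge(1-\epsilon)\langle f,x^*-x^0\rangle=\langle f,x'-x^0\rangle .$$
Hence $\langle f,x\rangle\ge\alpha^\top e$, which proves the claim.

If the oracle gives up for every $g$, then $G=0$ and we return the baseline. Otherwise, take the largest $g$ for which Lemma 2 finds a point. By the claim, $g\ge(1-\epsilon)^2G$. Mix the rules attached to the answers with the weights of the convex combination. The interim form of this mixture is exactly the $x$-component of a known point of $\mathcal P$ with $\mathrm{val}\ge V_0+g$.

If $M<\infty$, Constraint (1d) ensures that Lemma 1 applies, and we obtain an IC protocol.

If $M=\infty$, consider the protocol that ignores the reports, recommends independent uniform actions, charges nothing, and pays back 1 to every obedient buyer. It is IC because utilities lie in $[0,1]$, and it gives the seller at least $-N$. Its interim form can be computed as in the proof of Lemma 3. Mix the corresponding point of $\mathcal P$, and its rule, into our solution with weight $\epsilon g/(g+2N)$. Since $V_0\le N$, this lowers $\mathrm{val}$ by at most $\epsilon g$. Now every $x_i(a\mid\theta,k)$ is positive, so Lemma 1 applies.

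In both cases, the seller earns at least
$$V_0+(1-\epsilon)^3G\ \ge\ V_0+(1-3\epsilon)(\mathrm{OPT}-V_0).$$
Rescaling $\epsilon$ gives the first bound of the theorem. The second follows from $V_0\ge0$. ∎

**Proof of Corollary 1.** For the first problem, set $M=0$, set all budgets to zero, and let $v_i^k=u_i^k$. Every IC protocol is then a communication equilibrium. Conversely, a communication equilibrium extends to an IC protocol by treating $\varnothing$ as the report of a fixed type. Indeed, opting out then amounts to reporting that type and ignoring the recommendation. The two optima coincide, and Theorem 6 applies.

For the second problem, scale the utilities to $[0,1]$ and give every agent a single action. Add a first buyer with one type and zero utility, whose action is the chosen alternative, and record this action in every left summary. The communication equilibria of this game are exactly the Bayesian incentive-compatible rules, so the first part applies. ∎
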